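\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\rh}{\tilde H}
\newcommand{\td}{\tilde D}
\newcommand{\tu}{\tilde U}
\newcommand{\qi}{\stackrel{\sim}{\longrightarrow}}
\newcommand{\pl}{\mathbf{plim}\,\tilde{\mathcal{D}}_n}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\nt}{\medskip\noindent{\bf Note. }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Symmetric deleted joins and the sign representation]
{Symmetric deleted joins of a simplex\\ and the sign representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
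We give a short computation of the homology groups, with $\zp$ coefficients,
of the $n$-fold symmetric deleted join $X_n$ of the infinite simplex. Every
reduced cycle of $X_{n-1}$ bounds a cone in $X_n$, and the relative chain
complex computes the homology of the symmetric group with coefficients in the
sign representation. Hence the Poincar\'e series of the spaces $X_n$ is a
classical series divided by $1+tz$. We derive that series as well, from the
Eilenberg--Zilber theorem.

The answer corrects the Main Theorem of Babson and Kozlov. Their formula holds
when $n<p^2$ or $p\nmid n$, and fails for every other $n$. It becomes true for
all $n$ and $p$ once certain generators are removed.
\end{abstract}

\maketitle

\section{Introduction}

The $n$-tuples of pairwise disjoint faces of a simplicial complex form its
$n$-fold deleted join. The symmetric group $\cs_n$ permutes the terms, and the
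orbit space is called the symmetric deleted join. This space is already
interesting for the infinite simplex, whose deleted join is contractible. In
that case we denote it by $X_n$.

Babson and Kozlov, \cite{BK}, write $X_n$ as the homotopy limit of a diagram of
classifying spaces. They insert Nakaoka's description of the homology of the
symmetric groups, \cite{N60,N61}, into the spectral sequence of this diagram,
and evaluate the second tableau by means of the braid arrangement. We know of
no other computation of these groups. In reduced homology their Main
Theorem~5.5 reads
\begin{equation}\label{old}
\rh_q(X_n,\zp)\cong\tu_n^{q+1}(Q(p)).
\end{equation}
Here $Q(p)$ is a set of sequences $(j_1,\dots,j_l)$ defined by Nakaoka, and the
right hand side is a homogeneous part of the free graded commutative algebra on
$Q(p)$; see Section~\ref{s4}.

As it stands, \eqref{old} is false. It fails for $(p,n,q)=(2,4,3)$ and
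$(3,9,10)$, and for infinitely many $n$ at every prime. We prove that it holds
for all $p$, $n$ and $q$ after one change: for $l\geq2$, Nakaoka's inequality
$j_1>(p-1)(j_2+\dots+j_l)$ has to be replaced by
$$j_1>(p-1)(1+j_2+\dots+j_l).$$
In particular we obtain every true case of \eqref{old}.

Our argument needs no diagrams of spaces, spectral sequence or arrangement.
The long exact sequence of the pair $(X_n,X_{n-1})$ reduces the problem to the
groups $H_*(\cs_n,\sgn)$. These are known from the work of Kudo--Araki,
Dyer--Lashof and May, \cite{KA,DL,CLM}; see also \cite{CHN}. A reader who
accepts them (Proposition~\ref{series}), as Nakaoka's theorems are accepted in
\cite{BK}, needs only Section~\ref{s2} and the few lines following Main
Theorem~\ref{main}. So that no difficulty is left inside a citation, we compute
these groups too. Nakaoka's theorems are not used.

The ingredients come from the following sources. The cone argument is the one
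known for symmetric joins and barycenter spaces, see Kallel and Karoui,
\cite{KK}. The cohomology of $\cs_n$ is read off from the top dimensions of a
power of a sphere, as in \cite{N60}. The calculus of iterated bar constructions
is due to Eilenberg--MacLane and Cartan, \cite{EM,Ca}. It was applied to
symmetric products by Milgram, \cite{Mi}, and related to configuration spaces
by Getzler and Jones, \cite{GJ}; compare \cite{GS}. We claim as new only the
reduction of Section~\ref{s2} and its consequences for \eqref{old}.

The paper is arranged as follows.

{\bf Section 2.} We express the homology of $X_n$ through $H_*(\cs_n,\sgn)$.

{\bf Section 3.} We prove two lemmata on the bar construction.

{\bf Section 4.} We count generators and obtain the Main Theorem.

{\bf Section 5.} We identify $X_n$ with the poset limit used in \cite{BK}, and
determine the values of $n$ for which \eqref{old} holds.

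\section{How to compare consecutive symmetric deleted joins}\label{s2}

Fix a prime $p$. Chains and homology have coefficients in $\zp$, and $\sgn$
denotes $\zp$ with $\cs_n$ acting by the sign. We write $[n]=\{1,\dots,n\}$.

\begin{df}
For $I\subseteq[n]$, let $K_I$ be the simplicial complex on the vertex set
$\nn\times I$ whose simplices are the graphs of the functions $f:V\to I$, with
$V\subset\nn$ finite and nonempty. The {\bf symmetric deleted join} of the
infinite simplex is $X_n=K_{[n]}/\cs_n$.
\end{df}

A function $f:V\to[n]$ is the same as a tuple of disjoint sets
$(f^{-1}(1),\dots,f^{-1}(n))$, so $K_{[n]}$ is indeed the deleted join. Order
the vertices of each simplex by their first coordinates. The action of $\cs_n$
respects these orders. Hence $X_n$ is a regular CW complex with one simplex of
dimension $|V|-1$ for each partition of each $V$ into at most $n$ nonempty
blocks. The faces of a partition are its restrictions to subsets of $V$. In
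particular $X_{n-1}\subset X_n$.

\begin{lm}\label{cone}
If $I\neq\emptyset$, then $K_I$ is acyclic. If $n\geq2$, then the map
$\rh_*(X_{n-1})\to\rh_*(X_n)$ is zero.
\end{lm}

\pr Given a reduced cycle, choose $v\in\nn$ larger than all numbers occurring
in it. In the first case pick $a\in I$ and adjoin the vertex $(v,a)$ to each of
its simplices. In the second case adjoin the block $\{v\}$. The result is a
chain in $K_I$, resp.\ $X_n$, whose boundary is, up to sign, the given cycle.
\qed

\begin{lm}\label{rel}
For $n\geq2$ we have $H_q(X_n,X_{n-1})\cong H_{q-n+1}(\cs_n,\sgn)$.
\end{lm}

\pr Put $K=K_{[n]}$ and let $\sigma$ be the simplex with vertex set $[n]$.
Consider the equivariant simplicial map $c:K\to\sigma$ given by $c(v,a)=a$, and
put $L=c^{-1}(\partial\sigma)$.

For every subcomplex $\tau\subseteq\sigma$, the map $c^{-1}(\tau)\to\tau$ is a
homology isomorphism. Indeed, if $\tau$ is the face spanned by $I$, then
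$c^{-1}(\tau)=K_I$ is acyclic. Any other nonempty $\tau$ is a union of two
smaller subcomplexes, and we use induction and the Mayer--Vietoris sequence.
Thus $H_*(K,L)\cong H_*(\sigma,\partial\sigma)$, which is one copy of $\sgn$ in
dimension $n-1$.

The complex $C_*(K,L)$ has the surjections $V\to[n]$ as a basis. They have
dimension at least $n-1$, and $\cs_n$ permutes them freely. So $C_*(K,L)$ is a
free $\zp[\cs_n]$-resolution of $\sgn$, shifted by $n-1$. Its complex of
coinvariants is $C_*(X_n,X_{n-1})$.
\qed

\medskip
We collect the Betti numbers in two power series:
\begin{align*}
P&=1+\sum_{n\geq1,\;q\geq0}\dim\rh_q(X_n)\;t^{q+1}z^n,\\
W&=\sum_{n,\,i\geq0}\dim H_i(\cs_n,\sgn)\;t^{n+i}z^n.
\end{align*}

\begin{prop}\label{red}
For $n\geq2$ there are exact sequences
\begin{equation}\label{ses}
0\to\rh_q(X_n)\to H_{q-n+1}(\cs_n,\sgn)\to\rh_{q-1}(X_{n-1})\to0.
\end{equation}
Consequently $W=(1+tz)P$.
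\end{prop}

\pr Insert the two lemmata into the long exact sequence of $(X_n,X_{n-1})$.
This gives \eqref{ses}, and hence the equality of the coefficients of $z^n$ for
$n\geq2$. Since $X_1=K_{[1]}$ is acyclic, both series are $1+tz$ modulo $z^2$.
\qed

\section{Bar constructions and the symmetric group}\label{s3}

In this section an {\bf algebra} is a differential $\zp$-algebra with two
gradings, {\bf degree} and {\bf rank}. The differential raises the degree by
one and preserves the rank, and the product is graded commutative with respect
to the degree. Ranks are nonnegative, the part of rank $0$ is $\zp$, and the
part of each rank is finite dimensional. We write $A\qi A'$ for a homomorphism
of algebras which is a homology isomorphism.

Let $A$ be an algebra and $Y$ a finite simplicial set with base point $*$. Form
the simplicial algebra
$$q\longmapsto\bigotimes_{Y_q\setminus\{*\}}A.$$
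A simplicial operator multiplies the factors which have the same image, and
projects to rank $0$ those whose image is $*$. Let $A[Y]$ be the normalized
total complex, with the shuffle product, the simplicial dimension being
subtracted from the degree. This is Loday's construction, see \cite{Pi}.

We have $A[S^0]=A$. For the circle $S^1=\Delta^1/\partial\Delta^1$ we get the
{\bf bar construction} $BA=A[S^1]$. It is spanned by the words
$[a_1|\dots|a_s]$ in elements of positive rank, where a letter $a$ counts with
degree $\deg a-1$. The differential is the signed sum of all ways to
differentiate a letter or to multiply two adjacent letters. The product of two
words is the signed sum of their shuffles.

We use the Eilenberg--Zilber theorem in its standard form, see \cite{EM} and
\cite[8.5]{We}: the shuffle map, from the normalized total complex of a
bisimplicial vector space to the normalized complex of its diagonal, is a
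homology isomorphism. It is associative and commutative, and so is
multiplicative for a bisimplicial algebra. The following properties result.

\begin{itemize}
\item[(B1)] If $A\qi A'$, then $BA\qi BA'$.
\item[(B2)] $BA\otimes BA'\qi B(A\otimes A')$.
\item[(B3)] $B(A[Y])\qi A[S^1\wedge Y]$.
\end{itemize}

Here (B1) follows from the K\"unneth formula by induction on the length of
words, and (B2) is a shuffle map. For (B3), first apply the shuffle maps
$A[Y]^{\otimes s}\qi A[Y^{\vee s}]$, where $Y^{\vee s}$ is the wedge of $s$
copies of $Y$. Then apply the shuffle map once more, using that $S^1\wedge Y$
is the diagonal of the bisimplicial set $s\mapsto Y^{\vee s}$.

\begin{df}
The {\bf elementary algebra} $E(d,r)$ has zero differential and one generator
$x$ of degree $d$ and rank $r\geq1$. The only relation is $x^2=0$ if $d$ is
odd, and $x^p=0$ if $d$ is even.
\end{df}

\begin{lm}\label{sphere}
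Let $m\geq2$ be even and $i\leq m-2$. In rank $n$ and degree $n+i$, the
homology of $B^mE(m+1,1)$ has the same dimension as $H_i(\cs_n,\sgn)$.
\end{lm}

\pr We may assume $n\geq1$. Put $A=E(m+1,1)$ and let $Y$ be the smash product
of $m$ circles. By (B1) and (B3) we have $B^mA\qi A[Y]$.

Let $Z\subset Y^{\wedge n}$ consist of the base point and the tuples with two
equal entries, and let $F$ be the normalized chain complex of
$(Y^{\wedge n},Z)$. It consists of finitely generated free
$\zp[\cs_n]$-modules, and $F_q=0$ for $q>mn$. Since
$\bigotimes_{Y_q\setminus\{*\}}A$ is the exterior algebra on
$Y_q\setminus\{*\}$, the rank $n$ part of $A[Y]$ is the complex of coinvariants
of $F\otimes\sgn$. The term coming from $F_{mn-i}$ has degree
$(m+1)n-(mn-i)=n+i$.

Now $Y^{\wedge n}$ is a sphere of dimension $mn$, and $\cs_n$ preserves its
orientation because $m$ is even. Moreover $\dim Z\leq mn-m$. Hence the sequence
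$$0\to\zp\to F_{mn}\to F_{mn-1}\to\dots\to F_{mn-m+1}$$
is exact. Free $\zp[\cs_n]$-modules are injective, and the norm map identifies
their coinvariants with their invariants. So after tensoring with $\sgn$ we
have the beginning of an injective resolution of $\sgn$, and the homology in
question is $H^i(\cs_n,\sgn)$. This space is dual to $H_i(\cs_n,\sgn)$.
\qed

\medskip
For an integer $d$ we define an even integer $d^+$ by
$$d^+=\begin{cases}pd,&\text{if $d$ is even,}\\
p(d+1)-2,&\text{if $d$ is odd.}\end{cases}$$
The next lemma is Cartan's, \cite{Ca}. The explicit cycles and the cancellation
in its proof can be found in \cite[Propositions 2.2 and 2.3]{BLPRZ}.

\begin{lm}\label{cartan}
For all $d$ and $r$ we have
$$E(d,r)\otimes E(d^+,pr)\otimes E(d^{++},p^2r)\otimes\cdots\qi BE(d+1,r).$$
\end{lm}

\pr For even $d$, let $\Gamma(d,r)$ be the divided power algebra. It has a
basis $\gamma_0,\gamma_1,\dots$, where $\gamma_s$ has degree $sd$ and rank
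$sr$, and $\gamma_s\gamma_u=\binom{s+u}{s}\gamma_{s+u}$. By Lucas' congruence
for binomial coefficients, $\Gamma(d,r)=\bigotimes_{k\geq0}E(p^kd,p^kr)$, with
generators $\gamma_{p^k}$. So the left hand side is $\Gamma(d,r)$ if $d$ is
even, and $E(d,r)\otimes\Gamma(d^+,pr)$ if $d$ is odd.

Let $x$ be the generator of $E=E(d+1,r)$. If $d$ is even, then
$BE=\Gamma(d,r)$, with $\gamma_s=[x|\dots|x]$.

Let $d$ be odd, and let $w_s=[\,\cdots|x^{p-1}|x|x^{p-1}|x]$ be the alternating
word of length $s$ ending in $x$. It is a cycle, since $x^p=0$. In the bar
resolution $E\otimes BE$ of $\zp$, the elements $1\otimes w_s$ generate the
periodic free resolution, whose maps are the multiplications by $\pm x$ and
$\pm x^{p-1}$. An inclusion of free resolutions is a homotopy equivalence, so
the $w_s$ form a basis of the homology of $BE$.

It remains to multiply them. All letters have odd degree. In a shuffle of two
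of these words, group the positions in pairs, starting from the right. If some
pair contains a letter from each word, then the rightmost such pair is $x|x$,
and exchanging its letters gives the same word with the opposite sign. These
shuffles cancel. The others move whole pairs, whence
$$w_{2s}w_{2u}=\tbinom{s+u}{s}w_{2s+2u},\qquad w_1w_{2u}=w_{2u+1},\qquad
w_1^2=0.$$
As $w_1$ has degree $d$ and $w_2$ has degree $d^+$, the $w_s$ span a copy of
$E(d,r)\otimes\Gamma(d^+,pr)$.
\qed

\section{Homology of the symmetric deleted join of a simplex}\label{s4}

\begin{df}
A sequence $J=(j_1,\dots,j_l)$ of positive integers, $l\geq0$, is
{\bf admissible} if $j_k\equiv0$ or $-1$ modulo $2(p-1)$ for all $k$, and
$j_k\leq pj_{k+1}$ for $k<l$. Its {\bf rank}, {\bf dimension} and {\bf excess}
are
$$R(J)=p^l,\qquad\td(J)=1+j_1+\dots+j_l,\qquad e(J)=pj_1-(p-1)\td(J),$$
with the convention $e(\emptyset)=\infty$.
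\end{df}

Write $(j,J)$ for the sequence obtained by putting $j$ in front of $J$. Then
$e(j,J)=j-(p-1)\td(J)$. So the inequality $j\leq pj_1$ says exactly that
$e(j,J)\leq e(J)$.

Nakaoka's set $Q(p)$ consists of the nonempty admissible sequences with
$j_1>(p-1)(j_2+\dots+j_l)$, that is, with $e(J)>1-p$. We put
$$Q^*(p)=\{J\in Q(p)\mid l=1\text{ or }e(J)>0\}.$$

For a set $Q$ of admissible sequences, let $\tu(Q)$ be the $\zp$-algebra with
generators $a\in Q$ and relations $ab=(-1)^{\td(a)\td(b)}ba$. Let $\tu_n^d(Q)$
be the span of the monomials of total rank $n$ and total dimension $d$. Setting
$u_J=t^{\td(J)}z^{R(J)}$, we have
\begin{equation}\label{free}
\sum_{n,d}\dim\tu_n^d(Q)\,t^dz^n=\prod_{J\in Q}\phi_J,\qquad
\phi_J=\begin{cases}1+u_J,&\text{if $p\td(J)$ is odd,}\\
(1-u_J)^{-1},&\text{otherwise.}\end{cases}
\end{equation}

For $i\geq0$, let $T_i$ be the set of admissible sequences with
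$e(J)\geq(p-1)i$. When $i$ is fixed and $J\in T_i$, we put $d=\td(J)+i$ and
$J^+=(d^+-d,J)$. Thus $\td(J^+)+i=d^+$ and $R(J^+)=pR(J)$.

\begin{lm}\label{strings}
The map $J\mapsto J^+$ is a bijection from $T_i$ onto $T_i\setminus T_{i+1}$.
Hence $T_i$ is the disjoint union of the strings $J,J^+,J^{++},\dots$ with
$J\in T_{i+1}$.
\end{lm}

\pr The condition $(p-1)i\leq e(j,J)<(p-1)(i+1)$ means that
$(p-1)d\leq j<(p-1)(d+1)$. Exactly one integer in this range is congruent to
$0$ or $-1$ modulo $2(p-1)$: the first if $d$ is even, and the last if $d$ is
odd. In both cases it is $d^+-d$. Since $(j,J)\in T_i$ implies $J\in T_i$,
every element of $T_i\setminus T_{i+1}$ equals $J^+$ for a unique $J\in T_i$.

Conversely, for $J\in T_i$ we must check that $e(J^+)\leq e(J)$. This is clear
if $J\in T_{i+1}$. Otherwise $J=(J')^+$ for some $J'$, so $d$ is even, and then
$e(J^+)=(p-1)i\leq e(J)$.
\qed

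\begin{prop}\label{series}
$W=\prod\phi_J$, where the product is taken over all admissible sequences of
positive excess, including the empty one.
\end{prop}

\pr Fix an even $m\geq2$. For $0\leq i\leq m$ put
$$M_i=\bigotimes_J E(\td(J)+i,R(J)),$$
where $J$ runs through those sequences in $T_i$ which are empty or have last
entry at most $(p-1)m$. There are finitely many of them in each rank. The
nonempty ones satisfy $e(J)\leq j_l-(p-1)<(p-1)m$, so $M_m=E(m+1,1)$.

Let $i<m$. Passing from a nonempty $J$ to $J^+$ does not change the last entry.
The entry of $\emptyset^+$ is $(i+1)^+-(i+1)$, which is at most $(p-1)m$ since
$m$ is even. So the index set of $M_i$ is the union of the strings which start
in the index set of $M_{i+1}$. Lemma~\ref{cartan} and (B2) now give
$M_i\qi BM_{i+1}$. By (B1) it follows that $M_0\qi B^mE(m+1,1)$.

Apply Lemma~\ref{sphere} and let $m$ tend to infinity. We find that $W$ is the
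Poincar\'e series of $\bigotimes_{J\in T_0}E(\td(J),R(J))$, that is,
\begin{equation}\label{trunc}
W=\prod_{\substack{J\in T_0\\ p\td(J)\text{ odd}}}(1+u_J)
\prod_{\substack{J\in T_0\\ p\td(J)\text{ even}}}\frac{1-u_J^p}{1-u_J}.
\end{equation}

Finally, use Lemma~\ref{strings} with $i=0$ and $d=\td(J)$. The excess
$e(J^+)=d^+-pd$ vanishes exactly when $pd$ is even, and then $u_J^p=u_{J^+}$.
As $\td(J^+)$ is even, the numerators in \eqref{trunc} cancel precisely the
denominators belonging to the sequences of excess $0$. What remains is the
stated product.
\qed

\begin{mthm}\label{main}
For every prime $p$ and all $n\geq1$, $q\geq0$,
$$\rh_q(X_n,\zp)\cong\tu_n^{q+1}(Q^*(p)).$$
\end{mthm}

\pr By Propositions \ref{red} and \ref{series},
$$P=\frac{\phi_\emptyset}{1+tz}\prod_{J\neq\emptyset,\;e(J)>0}\phi_J.$$
If $p$ is odd, the fraction equals $1$. In this case every admissible sequence
$(j)$ has positive excess, since $j\geq2p-3>p-1$. If $p=2$, the fraction equals
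$(1-t^2z^2)^{-1}=\phi_{(1)}$, and $(1)$ is the only sequence $(j)$ whose excess
is not positive. In both cases $P=\prod_{J\in Q^*(p)}\phi_J$. Now compare with
\eqref{free}.
\qed

\section{The poset limit and the formula of Babson and Kozlov}\label{s5}

The theorem of \cite{BK} is stated for the order complex of a poset $\pl$.
Written out, the definition of this poset is as follows. Its elements are the
flags $\pi_1\subsetneq\dots\subsetneq\pi_s$ of nonempty families of blocks,
where $\pi_s$ is a cell of $X_n$. (Such a flag lies over the subset
$\{|\pi_1|,\dots,|\pi_s|\}$ of $[n]$.) One moves down by omitting members of
the flag and by shrinking blocks to nonempty subsets.

\begin{prop}
$\Delta(\pl)\simeq X_n$. Hence Main Theorem~\ref{main} holds with
$\Delta(\pl)$ in place of $X_n$.
\end{prop}

\pr Sending a flag to $\pi_s$ defines an order-preserving map $\psi$ to the
face poset of $X_n$. By Quillen's fibre lemma, \cite[Proposition 1.6]{Q78},
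$\psi$ is a homotopy equivalence provided that the poset
$\{y\mid\psi(y)\leq\pi\}$ is contractible for every cell $\pi$.

On this poset, let $g$ replace each block by the block of $\pi$ containing it.
Then $g$ is order-preserving and idempotent, and $g(y)\geq y$. So the poset is
homotopy equivalent to the image of $g$. This image consists of all flags of
nonempty subfamilies of $\pi$. It is the face poset of the barycentric
subdivision of a simplex, and hence is contractible.
\qed

\begin{crl}
For given $p$ and $n$, formula \eqref{old} holds for all $q$ if and only if
$n<p^2$ or $p\nmid n$.
\end{crl}

\pr By the Main Theorem, it holds if and only if no nonzero monomial of rank
$n$ involves an element of $Q(p)\setminus Q^*(p)$. The rank of such a monomial
is a multiple of $p$ and is at least $p^2$.

Conversely, $a=(2(p-1)^2,\,2p-3)$ is admissible of excess $0$, so it lies in
$Q(p)\setminus Q^*(p)$. The generator $b=(2p-3)$ has even dimension. Thus
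$ab^k$ is a nonzero monomial of rank $p^2+kp$, for every $k\geq0$.
\qed

\nt Two counterexamples to \eqref{old} can be checked from \eqref{ses} without
Sections \ref{s3} and~\ref{s4}.

(1) Let $p=2$. The group $\rh_3(X_4)$ embeds in $H_0(\cs_4,\mathbb{Z}_2)$,
which has dimension one. But $\tu_4^4(Q(2))$ contains the independent monomials
$(1)^2$ and $(2,1)$.

(2) Let $p=3$. The group $\rh_{10}(X_9)$ embeds in $H_2(\cs_9,\sgn)$, which by
Shapiro's lemma is a summand of $H_2(\mathcal{A}_9,\mathbb{Z}_3)$. The latter
vanishes, because the alternating group $\mathcal{A}_9$ is perfect and has
Schur multiplier of order $2$, \cite{Sc}. But $\tu_9^{11}(Q(3))$ contains the
generator $(7,3)$.

\nt We point out two invalid steps in \cite[Section 5]{BK}. First, for $p=2$,
Lemma~5.3 there excludes equal generators from a common block, although their
product is not zero. At this prime one may keep all of $Q(2)$, provided that
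the algebra is made exterior: \eqref{trunc} gives
$P=\prod_{J\in Q(2)}(1+u_J)$. Second, the collapse of the spectral sequence is
deduced by treating each face of a $d_1$-cycle as the zero chain, whereas one
only knows that the signed sum of the faces is a boundary. For odd $p$, higher
differentials are familiar in the closely related bar spectral sequence of an
infinite loop space, see \cite{LM}, and it was these that suggested the
correction.

\end{document}
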